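\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Shock profiles and sub-shocks for the 13- and 14-moment equations of a rarefied gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study plane shock waves for Grad's 13-moment equations and for their 14-moment extension to polyatomic gases, with a single relaxation time for the stresses. At every Mach number we construct a profile with monotone density and at most two sub-shocks. It is unique under a mild lower bound on the Prandtl number. Numerical computations have led to the conjecture that, in a single gas, the profile is continuous as long as the shock is slower than the fastest upstream characteristic. We prove this for monatomic gases and disprove it for every number $n\ge5$ of molecular degrees of freedom. We also show that the profile of Grad's equations has exactly two sub-shocks when the Mach number is at least $3$.

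\vspace{0.6cm}
\noindent\textbf{AMS Subject Classification:} 35L67; 35C07, 34C37, 76L05, 76P05

\smallskip
\noindent\textbf{Keywords:} Extended thermodynamics, Grad's moment equations, shock structure, sub-shocks.
\end{abstract}

\section{Introduction}\label{s:I}

Our subject is the inner structure of shock waves in the moment theory of a rarefied gas. The equations are
\begin{equation}\label{e:S}
\begin{cases}
\rho_t+(\rho u)_x=0,\\
(\rho u)_t+(\rho u^2+p+\sigma)_x=0,\\
(\rho u^2+np)_t+E_x=0,\\
(\rho u^2+p+\sigma)_t+Y_x=-\sigma/\tau,\\
E_t+F_x=-2(Pq+\sigma u)/\tau,
\end{cases}
\end{equation}
with fluxes
\begin{gather*}
E=\rho u^3+\bigl((n+2)p+2\sigma\bigr)u+2q,\qquad
Y=\rho u^3+3(p+\sigma)u+\frac{6}{n+2}\,q,\\
F=\rho u^4+\bigl((n+5)p+5\sigma\bigr)u^2+\frac{4(n+5)}{n+2}\,qu+\frac p\rho\bigl((n+2)p+(n+4)\sigma\bigr).
\end{gather*}
The unknowns $U=(\rho,u,p,\sigma,q)$ are the density, the velocity, the pressure, the non-equilibrium part of the normal pressure and the heat flux. Throughout the paper we assume
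\begin{itemize}
\item[(n)] the number $n$ of degrees of freedom is a real constant, $n\ge3$;
\item[($\tau$)] the relaxation time $\tau=\tau(\rho,p)$ is smooth and positive;
\item[(P)] the Prandtl number $P$ is a positive constant.
\end{itemize}
For $n=3$ and $P=2/3$, system \eqref{e:S} is the one-dimensional form of Grad's 13-moment equations \cite{Grad49}. For $n>3$ it comes from the 14-moment theory of polyatomic gases \cite{ATRS,PRS}, when shear stress and dynamic pressure relax at the same rate; see Remark \ref{r:14}. These are the basic models of rational extended thermodynamics \cite{MR,RS}.

Every shock of an ideal gas has a smooth Navier--Stokes profile \cite{Gilbarg}. Profiles of \eqref{e:S}, instead, may contain jumps, which are called \emph{sub-shocks}. Grad \cite{Grad52} computed continuous profiles and found that they break down at Mach number $1.65$, where the shock overtakes the fastest characteristic of the upstream state. Ruggeri \cite{Ruggeri} and Boillat and Ruggeri \cite{BR} showed that this obstruction is a general one. In the opposite direction, the general existence theorems \cite{YZ,DY} apply to weak shocks.

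The profile equations are also singular where a \emph{slower} characteristic moves with the shock. In the computations of Weiss \cite{Weiss} for monatomic gases, and of Taniguchi and Ruggeri \cite{TR} for the polyatomic 14-moment theory, no jump is seen at such points. This supports the following conjecture, see \cite{TR}:
\begin{quote}
\emph{in the extended thermodynamics of a single gas, a sub-shock forms only if the shock is faster than all characteristics of the upstream state.}
\end{quote}
The statement cannot follow from the entropy structure alone. It fails for a $2\times2$ model system designed for this purpose \cite{TR}, and further sub-shocks are observed in mixtures \cite{CMR,RT}. For the equations of a single gas, however, the slower singular points were regular in all the cases studied, see \cite{RT}, and the lack of proofs about them is pointed out again in \cite{PINN}. A related question, whether profiles with several sub-shocks arise in systems of physical interest, is raised in \cite{ABYZ}.

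We prove that \eqref{e:S} has a profile at every Mach number, and we establish its uniqueness among profiles with monotone density under a lower bound on $P$. The conjecture turns out to be true for $n=3$ and false for every $n\ge5$. Moreover, strong shocks of Grad's equations have two sub-shocks.

The conservation laws reduce the problem to a singular first-order equation
\begin{equation}\label{e:intro}
\frac{d}{dW}F(u,W)=R(u,W),
\end{equation}
where $W$ is an affine function of $Y$ and the leading coefficient $D=F_u$ may change sign twice. We construct one solution from each end state, by invariant regions as in \cite{Gilbarg}, and then paste them. For the pasting of two semi-wavefronts where a leading coefficient changes sign, see \cite{BCM}; for pasting by an admissible jump, see \cite{KN,LMS}. The role of folded singularities, or \emph{holes}, in travelling-wave problems is described in \cite{WP}. The crucial facts here are that a suitable invariant region contains at most one relevant hole and that $R$ is monotone across jumps.

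The results are stated in Section \ref{s:main}, and Section \ref{s:red} collects the properties of the reduced system. Existence and uniqueness are proved in Sections \ref{s:ex} and \ref{s:un}. Section \ref{s:slow} gives criteria for the absence and for the presence of a sub-shock in the slower family. The examples in Section \ref{s:examples} complete the proofs.

\section{Main results}\label{s:main}

We use the frame of the shock, with the gas flowing to the right, and choose units so that the fluxes of mass and momentum equal $1$. The Euler shock with Mach number $M>1$ then joins the equilibria $U_\pm=(1/u_\pm,u_\pm,1-u_\pm,0,0)$, where
\begin{equation}\label{e:RH}
M^2=\frac{n}{n+2}\,\frac{u_-}{1-u_-},\qquad u_++u_-=\frac{n+2}{n+1},\qquad \frac1{n+1}<u_+<u_-<1.
\end{equation}

\begin{definition}
A \emph{profile} is a bounded stationary distributional solution $U=U(x)$ of \eqref{e:S}, with $\rho$ and $p$ bounded below by a positive constant, such that $U(\pm\infty)=U_\pm$. It is \emph{monotone} if $\rho$ is non-decreasing.
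\end{definition}

The characteristic speeds of \eqref{e:S} are $u$ and the numbers $u-\nu$, where $\nu$ is a root of
\begin{multline}\label{e:Pi}
\Pi(\nu)=\bigl(3n(p+\sigma)-(n+2)\rho\nu^2\bigr)\bigl(p+\tfrac{n+4}{n}\sigma-\rho\nu^2\bigr)\\
-6p(2\rho\nu^2-p)+\tfrac{12(n+5)}{n+2}\,q\rho\nu .
\end{multline}
Let $u>0$, $\sigma\ge0$ and $q\le0$. Then $\Pi(0)>0$, while $\Pi<0$ at the positive $\nu$ with $\rho\nu^2=p+\frac{n+4}{n}\sigma$. By Descartes' rule $\Pi$ has exactly two positive roots, both simple. They give speeds $\lambda_1<\lambda_2<u$; the other three speeds have positive real part. A jump is a \emph{fast} (respectively, \emph{slow}) \emph{sub-shock} if, from left to right, $\lambda_1$ (respectively, $\lambda_2$) passes from positive to negative values, while the other one keeps a strict sign. These are Lax's conditions.

At an equilibrium we have $\Pi(u)=\chi(u)$, where
\[
\chi(u)=(n+2)(3-4u)(1-2u)-6u(1-u).
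\]
By inspecting signs, the roots of $\chi$ satisfy $1/3<u_*<1/2$ and $3/4<u^*<0.82$. Let $M_1$ be the Mach number with $u_-=u^*$, and $M_2$ the one with $u_+=u_*$. Thus $\lambda_1(U_-)>0$ exactly for $M>M_1$, and $\lambda_2(U_+)<0$ exactly for $M>M_2$. Since $u_*+u^*=\frac{5n+13}{4n+11}$, we have
\begin{equation}\label{e:M12}
M_1\le M_2\iff n\le n_0:=\tfrac12(1+\sqrt{37})\approx3.54.
\end{equation}
For $n=3$ one finds $M_1\approx1.650$ and $M_2\approx1.859$.

\begin{theorem}\label{t:1}
For every $M>1$, system \eqref{e:S} has a monotone profile with $\sigma\ge0$ and $q\le0$, which is smooth except possibly at the following two points.
\begin{enumerate}[(i)]
\item If $M\ge M_1$, the profile leaves $U_-$ at a finite point $x_1$. There it is continuous if $M=M_1$, and it has a fast sub-shock if $M>M_1$.
\item If $M>M_2$, then $\lambda_2$ changes sign at a single point $x_2$, with $x_2>x_1$ if $M\ge M_1$. There the profile either is continuous or has a slow sub-shock.
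\end{enumerate}
Up to shifts, there is no other monotone profile if
\begin{equation}\label{e:P}
P\ge\frac{4(n-1)}{n(n+2)}.
\end{equation}
\end{theorem}

The right-hand side of \eqref{e:P} is at most $8/15$, so the usual range $2/3\le P\le1$ is covered for all $n$. In contrast with \cite{YZ,DY}, the amplitude is arbitrary. The uniqueness statement assumes nothing about the number or the type of the jumps.

The next theorem answers the conjecture. In it, continuous profiles are not required to be monotone.

\begin{theorem}\label{t:2}
\begin{enumerate}[(i)]
\item Let $n\le n_0$, for instance $n=3$. For every $P$, a continuous profile exists if and only if $M\le M_1$.
\item The same holds for any $n$ if $P$ is larger than a constant depending only on $n$.
\item For every $n\ge5$ there is a non-empty open set of pairs $(P,M)$, with $M<M_1$, for which no continuous profile exists. For these pairs the profile of Theorem \ref{t:1} has a slow sub-shock and no fast one.
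\end{enumerate}
\end{theorem}

The ``only if'' part is the known obstruction \cite{Grad52,Ruggeri,BR}. Part \emph{(i)} proves that it is the only one for Grad's equations, as the computations in \cite{Grad52,Weiss} indicate. Part \emph{(iii)} is not caused by a loss of hyperbolicity: in Example \ref{ex:7}, where $n=7$ and $P\approx0.46$, system \eqref{e:S} is strictly hyperbolic along the whole profile. The Prandtl numbers in our counterexamples are smaller than those of common gases.

\begin{theorem}\label{t:3}
\begin{enumerate}[(i)]
\item For all $n$ and $P$ there is $M_3>M_2$ such that the profile of Theorem \ref{t:1} is continuous at $x_2$ if $M_2<M<M_3$.
\item Let $n=3$ and $P=2/3$. For every $M\ge3$, the unique monotone profile has exactly two jumps: a fast sub-shock followed by a slow one.
\end{enumerate}
\end{theorem}

Part \emph{(i)} justifies, near $M_2$, the regular crossing that is seen numerically. Part \emph{(ii)} gives a classical single-gas model with several sub-shocks. We do not determine the exact set of Mach numbers with a slow sub-shock. Also, Grad's closure is not globally hyperbolic: $\lambda_1$ and $\lambda_2$ are real and simple along all our profiles, but we do not claim that the two downstream-running speeds are always real.

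\begin{remark}\label{r:14}
For $n>3$, plane flows of the 14-moment theory have one more unknown, the transversal pressure $p_\perp$. With equal relaxation times for the two stresses, it does not enter \eqref{e:S} and solves
\[
(p_\perp)_t+\bigl(p_\perp u+\tfrac{2}{n+2}q\bigr)_x=-(p_\perp-p)/\tau .
\]
Given a profile, this is a linear damped equation for the flux in brackets. It has exactly one bounded solution, which is continuous and has the equilibrium limits. Hence our theorems carry over to the six equations.
\end{remark}

\section{The reduced system}\label{s:red}

We set
\[
\eps=\frac1n,\quad b=\frac{1-\eps}3,\quad c=\frac{1+2\eps}3,\quad k=nc=\frac{n+2}3,\quad \mu=\frac{6(n+5)}{n+2},
\]
and $g(u)=(u_--u)(u-u_+)$, with derivative $\dot g$. The three conservation laws give
\begin{equation}\label{e:cons}
\rho=1/u,\qquad p=1-u-\sigma,\qquad Q:=-2q=(n+1)g(u)-nu\sigma .
\end{equation}
We introduce $W=u\sigma+bu^2$ and $W_\pm=bu_\pm^2$. Substitution shows that
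\begin{align*}
Y&=3u-2u^2-Q/k=W/c+\text{const},\\
F&=(n+2)u-(n-1)u^2-2u^3-nu\sigma-2u\sigma^2-\tfrac\mu3uQ .
\end{align*}
From now on all quantities are functions of $(u,W)$, and the subscripts $u$, $W$ denote partial derivatives in these variables. A \emph{level} is a line $W=\text{const}$. We write $U_\pm$ also for $(u_\pm,W_\pm)$, and $F_\pm=F(U_\pm)$. We have
\[
\sigma_u=-\sigma/u-2b,\qquad \sigma_W=1/u,\qquad Q_u=k(3-4u),\qquad Q_W=-n .
\]
On the level $W=b\bar u^2$,
\begin{equation}\label{e:level}
u\sigma=b(\bar u^2-u^2),\qquad Q=(n+1)g(\bar u)+k(\bar u-u)(2u+2\bar u-3).
\end{equation}
Let $d\xi=dx/\tau$ and ${}'=d/d\xi$. The last two equations of \eqref{e:S} become
\begin{equation}\label{e:weak}
W'=-c\sigma,\qquad F'=PQ-2u\sigma .
\end{equation}
In particular, $W$ and $F$ are Lipschitz continuous along any profile. Define
\begin{gather*}
L=1-2u+4\eps\sigma,\qquad N=PQ-k\sigma L,\qquad H=\chi(u)+24bu\sigma+6\sigma^2,\\
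B=\sigma^2-u(1-u)+\bigl(4u-2-4\eps(1-u)\bigr)\sigma .
\end{gather*}
Differentiation gives $F_W=2u/c-nL$ and
\begin{equation}\label{e:D}
D:=F_u=\tfrac13(H-\mu Q)=\tfrac13\Pi(u),\qquad H=3k(3-4u)L+6B,
\end{equation}
\begin{equation}\label{e:Du}
D_u=\tfrac43(2n+7)(3u-2)-12b^2u-\frac{4W^2}{u^3},\qquad D_W=8b+\frac{4\sigma}u+\frac{\mu n}3 .
\end{equation}
We shall often use the following consequences:
\begin{equation}\label{e:shape}
D_{uu}>0,\qquad D_u<0\ \text{ if }u\le\tfrac23,\qquad D_W>0\ \text{ if }\sigma\ge0 .
\end{equation}

Near a state with $D\ne0$, $u$ is a smooth function of $(W,F)$. Therefore, if a one-sided limit of a profile satisfies $D\ne0$, then on that side the profile is locally a smooth solution of
\begin{equation}\label{e:ODE}
Du'=N,\qquad W'=-c\sigma .
\end{equation}
Along such solutions $(u\sigma)'=-c\sigma-2buu'$ and, by \eqref{e:D},
\begin{equation}\label{e:Q}
Q'=k\bigl[(3-4u)u'+\sigma\bigr],\qquad
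DQ'=k\bigl[\bigl(P(3-4u)-\tfrac\mu3\sigma\bigr)Q+2\sigma B\bigr].
\end{equation}
Their orbits are also orbits of the smooth vector field
\[
\mathbf X=(-N,\ c\sigma D),
\]
with the same orientation where $D<0$.

We work in the compact sets
\[
K=\{\sigma\ge0,\ Q\ge0\},\qquad T=K\cap\{W\le W_-\}.
\]
In $K$ we have $u_+\le u\le u_-$. Set $\theta=pu$ and $e=(1-u_-)\bigl((n+1)u_--1\bigr)>0$. Then \eqref{e:cons} gives
\begin{equation}\label{e:theta}
n\theta=Q+(1-u)^2+e .
\end{equation}
Hence $p>\eps(1-u)^2/u$ in $K$. In particular, in $K$,
\begin{equation}\label{e:sig}
\sigma<1-u,\qquad\text{and}\qquad \sigma<3b(1-u)\ \text{ if }u\le\tfrac12 .
\end{equation}
Finally, let $\hat u=\frac32-u_-$. By \eqref{e:level}, on the level $W_-$ and for $u<u_-$, $Q$ has the sign of $u-\hat u$.

\begin{lemma}\label{l:top}
Let $0<u<u_-$. If $Q\ge0$ and $QL\ge0$ at $(u,W_-)$, then $F(u,W_-)>F_-$.
\end{lemma}

\begin{proof}
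We have $u<3/4$. Indeed, $Q=0$ gives $u=\hat u<u_-$, while $L\ge0$ gives $2u-1\le\frac43(1-u)$. By \eqref{e:level} and \eqref{e:theta}, on the level $W_-$,
\[
F=1+e+(1-2u)Q+2\theta(p+2\sigma)+2p_-(2u_--1)u .
\]
Moreover, $0\le\eps Q\le\theta-\theta_-$ by \eqref{e:theta}. Set $y=u_--u$. Then
\[
(1-2u)Q\ge-4\sigma(\theta-\theta_-),\qquad \theta p-\theta_-p_-\ge\theta_-^2\Bigl(\frac1u-\frac1{u_-}\Bigr)\ge p_-^2y,
\]
and $\sigma=by(1+u_-/u)\ge\frac29y(1+\frac43u_-)$. Therefore
\[
\tfrac12(F-F_-)\ge p_-^2y+2\sigma\theta_--p_-(2u_--1)y\ge p_-y\bigl(2-\tfrac{23}9u_-+\tfrac{16}{27}u_-^2\bigr).
\]
The last factor is at least $1/27$ for $u_-\le1$.
\end{proof}

If $M\le M_1$ we set $u_1=u_-$, so that $D(u_1,W_-)\le0$. If $M>M_1$, then $D(U_-)>0$ and $F(\hat u,W_-)>F_-$; we let $u_1$ be the largest root of $F(\cdot,W_-)=F_-$ in $(\hat u,u_-)$. On this level the convex function $D$ takes negative values on both sides of $u_1$. Together with Lemma \ref{l:top}, this yields
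\begin{equation}\label{e:u1}
\sigma>0,\quad Q>0,\quad L<0,\quad N>0,\quad D<0\qquad\text{at }(u_1,W_-),\text{ if }M>M_1 .
\end{equation}

\begin{lemma}\label{l:T}
In $T$ we have:
\begin{enumerate}[(i)]
\item $B<0$ if $Q=0$;
\item $D<0$ if $u=4/7$;
\item $D<0$ if $4/7\le u<u_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a point of $T$ with $Q=0$ and $u<u_-$ we have $u\le\hat u$, since $Q_W<0$. Hence $u<3/4$ and
\begin{equation}\label{e:Q0}
u\sigma\le b(u_-^2-u^2)\le b\bigl((\tfrac32-u)^2-u^2\bigr)=\tfrac14(1-\eps)(3-4u).
\end{equation}

\emph{(i)} The case $\sigma=0$ is clear. If $\sigma>0$, then $B<(\sigma+2u-1)^2-(3u^2-3u+1)$. For $u\le1/2$, the number $\sigma+2u-1$ lies between $2u-1$ and $u$, whose squares do not exceed $3u^2-3u+1$. For $1/2\le u\le3/4$, it lies between $0$ and $\frac3{4u}+2u-2\le\frac12$, whereas $3u^2-3u+1\ge\frac14$.

\emph{(ii)} It suffices to show that $H<0$. From $u\sigma<b(1-u^2)$ and $(1-\eps)^2\le\frac n{n+2}$ we get
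\[
49H<-5(n+2)-72+134(1-\eps)^2\le62-5(n+2)-\frac{268}{n+2}<0 .
\]

\emph{(iii)} Since $D_W>0$, we may increase $W$ until $Q=0$ or $W=W_-$. If $Q=0$, we use \eqref{e:Q0} and $2(1-\eps)-\frac{n+2}7<1$ to obtain
\[
H\le-6u(1-u)+(3-4u)+\frac38\Bigl(\frac{3-4u}u\Bigr)^2\le-\frac{37}{49}+\frac{75}{128}<0 .
\]
If $W=W_-$, then $\max\{4/7,\hat u\}\le u<u_1$. We already know that $D<0$ at the left end of this interval and $D\le0$ at the right end. Convexity concludes the proof.
\end{proof}

We now describe the set
\[
\Sigma=K\cap\{D=0\}\cap\{u\le4/7\}.
\]
A \emph{hole} is a point of $\Sigma$ where $N=0$. At a hole the Jacobian matrix of $\mathbf X$ is
\[
J=\begin{pmatrix}-N_u&-N_W\\ c\sigma D_u&c\sigma D_W\end{pmatrix}.
\]

\begin{lemma}\label{l:Sigma}
\begin{enumerate}[(i)]
\item If $M\le M_2$, then $\Sigma\subseteq\{U_+\}$.
\item If $\Sigma$ contains a point with abscissa $\tilde u$, then it contains every point with $u_+\le u\le\tilde u$, $\sigma\ge0$ and $D=0$.
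\item Let $M>M_2$ and $\Sigma\ne\emptyset$. Then $\Sigma$ is an arc along which $u$ and $W$ increase together, and it contains at most one hole. If there is a hole, then $N>0$ before it and $N<0$ after it; at the hole, $\sigma>0$, $Q>0$ and $\det J>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the coordinates $w=u/(1-u)\in(\eps,4/3]$ and $r=Q/(1-u)^2$. Set $s=\sigma/(1-u)$ and $\pi=1-s$. By \eqref{e:theta} and \eqref{e:D},
\begin{gather}
nw\pi=r+1+e(1+w)^2,\label{e:pi}\\
\mathcal D:=\frac{3D}{(1-u)^2}=(n+2)(w^2+3)-(4n+14)w+24bws+6s^2-\mu r .\notag
\end{gather}
In $K$ we have $0\le s<1$, $\partial_rs<0$ and $w\,\partial_ws<1-s$. Hence $\partial_r\mathcal D<0$ and
\[
\partial_w\mathcal D<2(n+2)w-4n-6+\frac3w<0;
\]
the last inequality holds at $w=\eps$ and at $w=4/3$, and then by convexity. Thus, for fixed $w$, the maximum of $\mathcal D$ over $K$ is $\mathcal D(w,0)$, and this is strictly decreasing in $w$. Since $D(U_+)\le0$ for $M\le M_2$, we get \emph{(i)}. Under the assumption of \emph{(ii)}, we have $D\ge0$ on $\{Q=0,\ u_+\le u\le\tilde u\}$. Then $D>0$ for the same $u$ and $Q<0$, by \eqref{e:shape}. This proves \emph{(ii)}.

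Let $M>M_2$. Locally $\Sigma$ lies on a graph $r=r(w)$ with $dr/dw<0$. On $\Sigma$, formula \eqref{e:Pi} reads
\[
\mu r=A\ell-V,\qquad A=3n-(n+2)w>0,\quad \ell=1-w+4\eps s,\quad V=6\pi(2w-\pi).
\]
We have $\ell>0$. This is immediate if $V>0$, and otherwise $w\le1/2$. Next, along $\Sigma$,
\[
\frac{ds}{dw}>\partial_ws=\frac{r+1-e(w^2-1)}{nw^2}>0 .
\]
Indeed, if $w>1$, then \eqref{e:pi} and $\ell>0$ give $e(w^2-1)<n\pi(w-1)<4\pi s\le1$.

Consequently, the graph through any point of $\Sigma$ can be followed to the right inside $K$ until $r=0$ or $u=4/7$. There are no points of $\Sigma$ further to the right, and there is at most one point for each $w$. So $\Sigma$ is an arc, and $dW/du=-D_u/D_W>0$ on it.

The equilibria are not on $\Sigma$. Hence $N>0$ at a point of $\Sigma$ with $s=0$, and $N<0$ at one with $r=0$. Elsewhere $N=(1-u)^2s\ell\,(Pf/\mu-k)$, where $f=\mu r/(s\ell)$. We claim that $df/dw<0$. If $V>0$, we write
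\[
f=\frac As\Bigl(1+\frac V{\mu r}\Bigr)^{-1},\qquad \frac Vr=6\eps\Bigl(2-\frac\pi w\Bigr)\frac{r+1+e(1+w)^2}r .
\]
Here $A/s$ has negative derivative and $V/r$ increases. If $V\le0$, we write
\[
f=\frac As+\frac{6\pi}s\cdot\frac{\pi-2w}\ell .
\]
Since $d\pi/dw<0$ and $d\ell/dw>-1$, the derivative of the last quotient is at most $(\pi-2w-2\ell)/\ell^2<0$. The claim follows.

Thus $N$ has at most one zero on $\Sigma$, and there its derivative $dN/dW$ along $\Sigma$ is negative. Finally, $\det J=c\sigma D_u\,dN/dW>0$.
\end{proof}

\section{Existence of profiles}\label{s:ex}

We construct a semi-profile from each end state and then paste them. At an equilibrium with $D\ne0$, the linearization of \eqref{e:ODE} has
\begin{equation}\label{e:lin}
\det=-\frac{cP(n+1)\dot g}{uD},\qquad \operatorname{tr}=\frac{N_u}D-\frac cu,\qquad N_u=k\bigl[P(3-4u)+2b(1-2u)\bigr].
\end{equation}
So $U_-$ is a saddle if $M<M_1$ and a sink if $M>M_1$, while $U_+$ is a saddle if $M>M_2$. The variations along an eigenvector with real eigenvalue $\lambda$ satisfy
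\begin{equation}\label{e:eig}
\begin{gathered}
(u\lambda+c)\,\delta\sigma=-2bu\lambda\,\delta u,\qquad \delta N=\lambda D\,\delta u,\qquad
\lambda\,\delta Q=k\bigl[(3-4u)\lambda\,\delta u+\delta\sigma\bigr],\\
\bigl(kP(3-4u)-\lambda D\bigr)\delta Q=2ku(1-u)\,\delta\sigma ;
\end{gathered}
\end{equation}
the last two relations come from \eqref{e:Q}. We also note that, along solutions of \eqref{e:ODE},
\begin{equation}\label{e:N0}
N'>0\qquad\text{if }N=0,\ \sigma>0,\ Q\ge0,\ D\ne0 .
\end{equation}
Indeed, at such a point $L\ge0$, $u'=0$ and $N_W=-Pn-k(L+4\eps\sigma)/u<0$.

\begin{proposition}\label{p:up}
System \eqref{e:ODE} has an orbit in $T$ which issues from $(u_1,W_-)$ and satisfies
\begin{equation}\label{e:Om}
\sigma>0,\qquad Q>0,\qquad N>0,\qquad D<0 .
\end{equation}
Its closure is an increasing graph $u=\varphi(W)$, $\alpha\le W\le W_-$. If $M\le M_2$, it tends to $U_+$ as $\xi\to+\infty$. If $M>M_2$, it reaches at a finite $\xi$ a point of $\Sigma$ with $u<4/7$, $\sigma>0$ and $N\ge0$.
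\end{proposition}

\begin{proof}
We first start the orbit. If $M>M_1$, we use \eqref{e:u1}.

If $M<M_1$, we take the unstable branch of $U_-$ with $\delta u<0$. By \eqref{e:eig}, $\delta\sigma>0$ and $\delta N>0$. Also $\delta Q>0$, by the third relation if $u_-\ge3/4$ and by the fourth otherwise.

If $M=M_1$, the Jacobian matrix of $\mathbf X$ at $U_-$ has eigenvalues $0$ and $-N_u>0$, and the unstable curve is tangent to the level $W_-$. At $U_-$ the derivatives $\sigma_u$, $Q_u$, $N_u$ are negative, while $D_u>0$ by convexity and $F(\hat u,W_-)>F_-$. So the branch with $u<u_-$ starts in the region \eqref{e:Om}. Along it $u'\to N_u/D_u<0$ at $U_-$, hence it leaves $U_-$ at a finite $\xi$.

As long as \eqref{e:Om} holds, $u$ and $W$ decrease and the orbit stays in $T$. Suppose that \eqref{e:Om} first fails at a point with $D<0$; this point is not an equilibrium. If $\sigma=0$ there, then $N>0$ and $\sigma'>0$. If $\sigma>0=Q$, then $Q'>0$ by \eqref{e:Q} and Lemma \ref{l:T}\emph{(i)}. If $\sigma>0=N$, then $N'>0$ by \eqref{e:N0}. Each case is contradictory.

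Therefore the orbit converges to $U_+$ or to a point with $D=0$. In the latter case $u<4/7$ there, by Lemma \ref{l:T}\emph{(iii)}, so the point is in $\Sigma$. Since $(u\sigma)'\ge-c\sigma$, a point with $\sigma=0$ is not reached at a finite $\xi$. If $M\le M_2$, we conclude by Lemma \ref{l:Sigma}\emph{(i)}. If $M>M_2$, then $D(U_+)>0$, so the limit is in $\Sigma$. There $\sigma>0$ or $N>0$. In either case \eqref{e:ODE} shows that the limit is reached at a finite $\xi$, and then $\sigma>0$.
\end{proof}

\begin{proposition}\label{p:down}
Let $M>M_2$. The stable branch of $U_+$ with $u>u_+$ contains an arc in $T$ on which
\begin{equation}\label{e:Om2}
\sigma>0,\qquad Q>0,\qquad N<0,\qquad D>0,
\end{equation}
and whose closure is an increasing graph $u=\psi(W)<4/7$, $W_+\le W\le\beta$. At $W=\beta$ we have $\sigma>0$, $N\le0$ and $L\ge0$; either this endpoint is in $\Sigma$ or $\beta=W_-$.
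\end{proposition}

\begin{proof}
By the last relation in \eqref{e:eig}, $\delta Q$ and $\delta\sigma$ have the same sign. Since $\delta Q+nu\,\delta\sigma=(n+1)\dot g\,\delta u>0$, both are positive, and $\delta N<0$. So \eqref{e:Om2} holds near $U_+$.

We follow the branch backward while $D>0$ and $W<W_-$. Then $\sigma$ cannot vanish, since this would give $N>0$. Nor can $Q$ or $N$ vanish, since $Q'<0$ or $N'>0$ at such a point, by \eqref{e:Q}, Lemma \ref{l:T}\emph{(i)} and \eqref{e:N0}. Hence $u$ and $W$ increase backward and converge to a point of $T$ with $D\ge0$. There $u<4/7$, by Lemma \ref{l:T}\emph{(ii)}. This point is not $U_-$, because $\chi<0$ in $(1/2,4/7)$. Therefore $D=0$ or $W=W_-$ there, and $N\le0$ gives $\sigma>0$ and $L\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}: existence]
If $M\ge M_1$, we extend the solution of Proposition \ref{p:up} to the left by the constant $U_-$. Both $W$ and $F$ are continuous at the junction, so \eqref{e:weak} holds in the sense of distributions. If $M\le M_2$, this completes the construction.

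Let $M>M_2$. Then $\alpha\le\beta$: this is clear if $\beta=W_-$, and otherwise it follows from Lemma \ref{l:Sigma}\emph{(iii)} and the signs of $N$ at the two endpoints. If $\alpha=\beta$, the endpoints coincide and we paste the two solutions continuously.

If $\alpha<\beta$, then $\psi<\varphi$ on $[\alpha,\beta]$, by the signs of $D$ and \eqref{e:shape}. Consider
\begin{equation}\label{e:Phi}
\Phi(W)=F(\psi(W),W)-F(\varphi(W),W).
\end{equation}
On the level $\alpha$ we have $D>0$ between $\psi$ and $\varphi$, so $\Phi(\alpha)<0$. If $\beta<W_-$, then $D<0$ between $\psi$ and $\varphi$ on the level $\beta$, by convexity, so $\Phi(\beta)>0$. If $\beta=W_-$, the same inequality follows from Lemma \ref{l:top}. Thus $\Phi$ has a zero in $(\alpha,\beta)$. Jumping from $\varphi$ to $\psi$ on that level gives a solution of \eqref{e:weak}.

In all cases $u$ is non-increasing and the solution lies in $K$, where $p>0$. Returning to the variable $x$, we obtain a monotone profile.

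It remains to identify the jumps. By \eqref{e:D} and the discussion after \eqref{e:Pi}, in $K$ the inequality $D<0$ means $\lambda_1<0<\lambda_2$. Where $D>0$, both speeds are positive if $L<0$ and negative if $L>0$. The former case holds at $U_-$ for $M>M_1$, and the latter along $\psi$. This proves \emph{(i)} and \emph{(ii)}.
\end{proof}

\begin{remark}\label{r:ab}
For $M>M_2$, the profile just constructed is continuous at $x_2$ if and only if $\alpha=\beta$, that is, if both semi-profiles end at a hole.
\end{remark}

\section{Uniqueness of monotone profiles}\label{s:un}

In this section we assume \eqref{e:P}, which means $P\ge4b/k$. For $\sigma>0$ we set
\[
R=\frac1c\Bigl(2u-\frac{PQ}\sigma\Bigr).
\]

\begin{lemma}\label{l:R}
Let $W_+<W<W_-$ and $0<v_1<v_2<\sqrt{W/b}$. If $v_1\ge1/2$ or $Q(v_1,W)\ge0$, then $R(v_1,W)>R(v_2,W)$.
\end{lemma}

\begin{proof}
It suffices to prove that $(Q/\sigma)_u>k/(2b)$ on $[v_1,v_2]$. Let $\bar u=\sqrt{W/b}$, so that $g(\bar u)>0$. By \eqref{e:level},
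\[
\frac Q\sigma=\frac{(n+1)g(\bar u)}\sigma+\frac kb\Bigl(2u-\frac{3u}{u+\bar u}\Bigr),\qquad
\Bigl(\frac Q\sigma\Bigr)_u>\frac kb\Bigl(2-\frac{3\bar u}{(u+\bar u)^2}\Bigr)\ge\frac kb\Bigl(2-\frac3{4u}\Bigr).
\]
This settles the case $u\ge1/2$. If $v_1\le u<1/2$, then $Q\ge0$, because $Q_u>0$. By \eqref{e:sig} we get $(Q/\sigma)_u\ge k(3-4u)/\sigma>2k/(3b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}: uniqueness]
Consider any monotone profile. Since $W'=-(c/u)(W-bu^2)$ and $W$ is bounded, $W(\xi)$ is an average of $bu^2$ over $(-\infty,\xi)$ with a positive weight. Hence $\sigma>0$ and $W$ is strictly decreasing where $u<u_-$. We may therefore regard $u$ as a non-decreasing function of $W\in(W_+,W_-)$. It solves \eqref{e:intro}, and it determines the profile up to shifts. Where $u$ is smooth,
\begin{equation}\label{e:uW}
D\,\frac{du}{dW}=-\frac N{c\sigma}=nL-\frac{PQ}{c\sigma}.
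\end{equation}
Let $W_0$ be the least number in $[\alpha,W_-]$ such that $u=\varphi$ on $(W_0,W_-)$.

\smallskip
\emph{Step 1: if $W_0>\alpha$, then $u(W_0^-)<\varphi(W_0)$.} For $W_0<W_-$ this follows from monotonicity and local uniqueness. Let $W_0=W_-$. The limit of $u$ at $W_-$ solves $F(\cdot,W_-)=F_-$. It is at most $u_1$, because $U_-$ is a sink when $M>M_1$.

Suppose that the limit equals $u_1$, which is larger than $1/2$. For $W$ close to $W_-$ we then have $D<0$ between $u$ and $\varphi$; if $M=M_1$, this is because $D(v,W)<D(v,W_-)<0$ there. By Lemma \ref{l:R}, the function $F(u,W)-F(\varphi,W)$ has the same sign as its derivative. Its modulus is thus non-decreasing and tends to $0$ at $W_-$. Hence $u=\varphi$ near $W_-$, contrary to $W_0=W_-$.

\smallskip
\emph{Step 2: if $W_0>\alpha$, then $u$ is smooth with $D>0$ on $(\alpha,W_0)$, and $D(u(\alpha^+),\alpha)>0$.} By Step 1, Rolle's theorem and convexity, $D>0$ at $(u(W_0^-),W_0)$. Let $(W_1,W_0)\subseteq(\alpha,W_0)$ be the maximal interval on which $u$ is smooth and $D>0$. There $u<\varphi$.

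Suppose that $D\to0$ as $W\downarrow W_1$. By convexity, $F(u,W)-F(\varphi,W)$ has a non-negative limit at $W_1$, while it vanishes at $W_0$. So $R(u,W)\le R(\varphi,W)$ at some intermediate $W$. At that point $u<1/2$ and $Q<0$, by Lemma \ref{l:R}. Both inequalities persist as $W$ decreases, the second one by \eqref{e:Q} and Lemma \ref{l:T}\emph{(i)}. Then \eqref{e:uW} gives $du/dW\to+\infty$, whence
\[
\frac{dD}{dW}=D_W+D_u\frac{du}{dW}\to-\infty\qquad\text{as }W\downarrow W_1 .
\]
This is impossible, since $D>0$ and $D\to0$.

So $D>0$ at $(u(W_1^+),W_1)$ and, by convexity, at all smaller $u$ on that level. No jump can occur there, and maximality gives $W_1=\alpha$.

If $M\le M_2$, then $\alpha=W_+$ and $D(U_+)\le0$. Hence $W_0=\alpha$, and we are done. From now on let $M>M_2$. Whether or not $W_0>\alpha$, we have $u(\alpha^+)\le\varphi(\alpha)<4/7$. As $F(\cdot,\alpha)$ is strictly increasing up to $\varphi(\alpha)$, the function $u$ is continuous at $\alpha$, with $D\ge0$ there.

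\smallskip
\emph{Step 3: $u=\psi$ on $(W_+,\alpha]$.} This holds near $W_+$, because $U_+$ is a saddle. If it ceases to hold at some $W_2<\alpha$, then $u$ jumps there, and $D<0$ at $(u(W_2^+),W_2)$. Since $D_u<0$, no further jump is possible as $W$ increases while $D<0$. So there is a first $W_3\in(W_2,\alpha]$ such that $D\to0$ as $W\uparrow W_3$.

The limit point is in $\Sigma$, by Lemma \ref{l:Sigma}\emph{(ii)}, and $N\ge0$ there, by \eqref{e:uW}. If $N>0$, then again $dD/dW\to-\infty$, which is incompatible with $D<0$ and $D\to0$. Thus the point is the hole. Since $W_3\le\alpha$, Lemma \ref{l:Sigma}\emph{(iii)} shows that $\varphi$ ends at the hole too.

Then $\mathbf X$ has one orbit entering the hole and another one leaving it, both with $W$ strictly monotone. But $\det J>0$. If the eigenvalues of $J$ are real, the hole is a sink or a source; if they are not, every orbit converging to it spirals. This is a contradiction.

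\smallskip
By Steps 2 and 3 and local uniqueness, $W_0\le\beta$ and $u=\psi$ on $(W_+,W_0)$. So $W_0$ is a zero of the function $\Phi$ in \eqref{e:Phi}. By Lemma \ref{l:R}, $\Phi$ is strictly increasing on $[\alpha,\beta]$. Hence $W_0$, and with it $u$, is uniquely determined.
\end{proof}

\section{Profiles with and without a slow sub-shock}\label{s:slow}

Here $M>M_2$, and \eqref{e:P} is no longer assumed. If $u_-\le13/14$, then $\hat u\ge4/7$, so $\psi$ cannot reach the level $W_-$. In this case both semi-profiles end on $\Sigma$, and there is a hole between their endpoints. We denote the values at the hole by $u_0$, $\sigma_0$, $Q_0$.

\begin{proposition}\label{p:reg}
There is a constant $C$, depending only on $n$, with the following property. If $u_-\le13/14$, $u_-+u_0\le7/5$ and $P\ge C\sigma_0$, then $\alpha=\beta$.
\end{proposition}

\begin{proof}
Let $\zeta=W-\frac b{10}u^2=u\sigma+\frac{9b}{10}u^2$, and let $\Gamma=\{\zeta=\zeta_0\}$ be its level curve through the hole. On $\Gamma$,
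\[
Q-Q_0=(u-u_0)\bigl[n+2-(0.7n+1.3)(u+u_0)\bigr],
\]
and the bracket is at least $0.24$ for $u\le u_-$. In particular, at the point of $\Gamma$ with $u=u_-$ we have $Q>0$, hence $\sigma<0$. It follows that $\zeta(u_1,W_-)\ge\zeta(U_-)>\zeta_0$. Clearly $\zeta(U_+)<\zeta_0$.

Along solutions of \eqref{e:ODE},
\[
\zeta'=-\frac\sigma D\,\Theta,\qquad \Theta=cD+\frac{buN}{5\sigma}=\frac{bP}5\,\frac{uQ}\sigma+\Bigl(cD-\frac{bk}5uL\Bigr),
\]
and $\Theta$ vanishes at the hole. On $\Gamma\cap K\cap\{\sigma>0\}$ the ratio $u/\sigma$ increases with $u$. So the difference quotients of $uQ/\sigma$ at $u_0$ are at least $0.24\,u_0/\sigma_0$. Those of the term in parentheses are bounded in terms of $n$ alone, because $\frac1{n+1}<u<1$ and $0\le\sigma<1$. For $C$ large, $\Theta$ therefore has the sign of $u-u_0$ on this arc.

As a consequence, $\zeta>\zeta_0$ along $\varphi$ while $u>u_0$. Since $\varphi(\alpha)\le u_0<u_1$, this orbit reaches $u=u_0$ with $\sigma\ge\sigma_0$ and $D\le0$. As $D_W>0$, it is then at the hole. In the same way, following $\psi$ backward, $\zeta<\zeta_0$ while $u<u_0$. This orbit reaches $u=u_0$ with $\sigma\le\sigma_0$ and $D\ge0$, hence at the hole.
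\end{proof}

We call a hole a \emph{focus} if the eigenvalues of $J$ are not real.

\begin{proposition}\label{p:foc}
If $\Sigma$ contains a focus, then the profile of Theorem \ref{t:1} has a slow sub-shock. If in addition $M<M_1$, there is no continuous profile at all.
\end{proposition}

\begin{proof}
An orbit with $W$ strictly monotone cannot converge to a focus, and there is no other hole. So $N>0$ at the endpoint of $\varphi$, and Remark \ref{r:ab} gives the first statement.

Let $M<M_1$ and suppose that a continuous profile exists. Since $D(U_-)<0<D(U_+)$, it follows one of the two unstable branches of $U_-$ up to a first point with $D=0$. We claim that $N\ne0$ at that point.

We have just seen this for the branch $\varphi$. By \eqref{e:eig}, the other branch starts in the region $\{u>u_-,\ \sigma<0,\ Q<0\}$. There $L<0$, $N<0$ and $u'>0$. It cannot leave the region through $\sigma=0$, where $\sigma'<0$. On $Q=0$ we have $Q'<0$ as well. If $u\ge3/4$, this follows from the first formula in \eqref{e:Q}. If $u<3/4$, set $h=-(n+1)\dot g>0$. Then $nu|\sigma|=(n+1)|g|<hu$, so
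\[
B=\sigma(\sigma+2\eps h)-u(1-u)<0,
\]
and we use the second formula. Thus $\sigma\le0$ and $Q\le0$ at the first point with $D=0$. They do not both vanish, so $N<0$. The claim is proved.

Near that point the orbit of $\mathbf X$ is a graph with $dW/du=-c\sigma D/N$. If $D_u=0$ at the point, then along the graph $dD/du=0$ and $d^2D/du^2=D_{uu}>0$ there. This is impossible, since the orbit arrives from $D<0$. So $D_u\ne0$, and for nearby $W$ the function $F(\cdot,W)$ has a non-degenerate local extremum, with value $F^{\rm e}(W)$.

By \eqref{e:weak}, $F-F^{\rm e}(W)$ is a $C^1$ function of $\xi$ along the continuous profile, and it has a local extremum at the point in question. Its derivative there is $F'-F_WW'=N\ne0$, a contradiction.
\end{proof}

To detect a focus we set $z=\sigma/u$. The discriminant of $J$ is
\[
(N_u+c\sigma D_W)^2-4c\sigma N_WD_u=k^2(G^2-Z),
\]
where, by \eqref{e:Du},
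\begin{equation}\label{e:GZ}
\begin{aligned}
G&=P(3-4u)+2b(1-2u)+z+\bigl(24b\eps+\tfrac\mu3\bigr)uz+12\eps uz^2,\\
Z&=4\eps z\Bigl(\frac{Pu}c+1-2u+8\eps uz\Bigr)|D_u|,\\
|D_u|&=\tfrac43(2n+7)(2-3u)+4u\bigl(3b^2+(z+b)^2\bigr).
\end{aligned}
\end{equation}
Hence a hole is a focus exactly when $G^2<Z$.

\section{Examples}\label{s:examples}

It is convenient to prescribe the hole and then compute the parameters. Take $u<1/2$ and $\sigma>0$ with $H>0$. This point is a hole exactly when
\begin{equation}\label{e:inv}
P=\frac{2(n+5)\sigma L}H,\qquad (u_--u)\bigl((n+1)(u_-+u)-n-2\bigr)=\frac H\mu+nu\sigma .
\end{equation}
The left-hand side of the second equation is negative for $M=1$ and increases with $u_-$. If this equation has a solution $u_-<1$, then automatically $M>M_2$, by Lemma \ref{l:Sigma}\emph{(i)}.

\begin{example}\label{ex:5}
\emph{For every $n\ge5$ there is a focus with $M<M_1$.} Take $u=0.4$ and $\sigma=0.01$, so that $z=0.025$. Then $H=0.28n-0.8474-0.032\eps\in\bigl(0,0.28(n-3)\bigr)$.

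Let $\eta=1/(2n+9)$. We have $\chi(\frac34+\eta)=2\eta-14\eta^2-\frac18<0$, so $\frac34+\eta<u^*$. For $u_-=\frac34+\eta$, the left-hand side of the second equation in \eqref{e:inv} exceeds the right-hand side by more than
\[
\bigl(0.0525\,n-0.0475-2.25\,\eta-3.5\,\eta^2\bigr)-\Bigl(\frac{0.152}3\,n-0.28+\frac{1.12}{n+5}\Bigr).
\]
This expression increases with $n$ and is larger than $0.001$ for $n=5$. Hence the solution of \eqref{e:inv} satisfies $M<M_1$.

Next, for $0<\eps\le0.2$,
\[
P=\frac{0.004\,(1+5\eps)(1+0.2\eps)}{0.28-0.8474\,\eps-0.032\,\eps^2},\qquad
\frac{(1+5\eps)(1+3\eps)}{70}\le P\le0.0143+0.31\,\eps .
\]
The upper bound holds at $\eps=0$ and at $\eps=0.2$, and $P$ is convex in $\eps$. By \eqref{e:GZ},
\begin{gather*}
0<G\le1.4\,P+0.179+0.01\,\eps<0.2+0.45\,\eps,\\
Z>\tfrac{16}{75}(1+3.5\,\eps)(0.217+0.165\,\eps)>0.046+0.19\,\eps+0.12\,\eps^2 .
\end{gather*}
Therefore $Z-G^2>0.006+0.01\,\eps-0.0825\,\eps^2>0$.
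\end{example}

\begin{example}\label{ex:7}
\emph{A counterexample inside the region of hyperbolicity.} Take $n=7$, $u=0.42$ and $z=0.15$. Then $H=0.644454$ and $L=0.196$, and \eqref{e:inv} gives
\[
P\approx0.45985,\qquad u_-\approx0.79386,\qquad u_+\approx0.33114,\qquad M\approx1.7307<M_1\approx1.7409 .
\]
From \eqref{e:GZ} we find $G^2<1.2<1.25<Z$, so the hole is a focus. Condition \eqref{e:P} holds. Thus the unique monotone profile has a slow sub-shock, and there is no continuous profile.

We check that \eqref{e:S} is strictly hyperbolic along this profile. We have $g=-u^2+\frac98u-u_+u_-$ with $u_+u_->0.2628$. By computing discriminants,
\begin{equation}\label{e:g7}
g\le0.225\,u(1-u),\qquad g\le0.4\,(1-u)^2 .
\end{equation}
We claim that $\omega=u\sigma-g/2$ is non-negative along the profile. Where $\omega\le0<\sigma$ we have $Q\ge9u\sigma$, hence $N/\sigma\ge10.3u-3.2>0$. This proves the claim on $\psi$, where $N<0$. The unstable eigenvalue of $U_-$ exceeds the trace in \eqref{e:lin}, which is larger than $60$; so $\varphi$ starts in $\omega>0$, by the first relation in \eqref{e:eig}. Finally, where $\omega=0$ and $\sigma>0$,
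\[
-\frac{7D}\sigma\,\omega'=\Bigl(\frac{63}{16}-3u\Bigr)\frac N\sigma+3D\ge\Bigl(\frac{63}{16}-3u\Bigr)(10.3u-3.2)+\chi-36g .
\]
The last expression is larger than $83u^2-87u+23.8>0$. Since $D<0$ on $\varphi$, the claim follows.

By the claim and \eqref{e:g7}, along the profile
\[
Q\le4.5\,g\le1.35\,(1-u)^{3/2}u^{1/2},\qquad p\ge1-u-\frac{8g}{7u}\ge0.74\,(1-u).
\]
At the negative $\nu$ with $\rho\nu^2=2(1-u)$, formula \eqref{e:Pi} gives
\[
\Pi(\nu)\le-21p(1-u)+8Q\sqrt{2(1-u)/u}\le(-15.54+15.28)(1-u)^2<0 .
\]
So $\Pi$ also has two distinct negative roots, and the five characteristic speeds are real and distinct.
\end{example}

\begin{example}\label{ex:3}
\emph{Grad's equations have a focus for every $M\ge3$.} Let $n=3$ and $P=2/3$. The conditions \eqref{e:inv} become
\begin{gather}
\Psi(u,z):=46u^2-56u+15-\bigl(24u-\tfrac{160}3u^2\bigr)z-26u^2z^2=0,\notag\\
\bigl(u_--\tfrac58\bigr)^2=\bigl(\tfrac58-u\bigr)^2+\tfrac18\sigma\bigl(5-4u+\tfrac{20}3\sigma\bigr).\label{e:um}
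\end{gather}
In the rectangle $[0.35,0.38]\times[0.17,0.35]$, the function $\Psi$ decreases in both variables, and
\[
\Psi(0.38,0.17)>0>\Psi(0.38,0.18),\qquad \Psi(0.35,0.34)>0>\Psi(0.35,0.35).
\]
So the curve $\Psi=0$ crosses the rectangle from $u=0.38$ to $u=0.35$. The right-hand side of \eqref{e:um} is smaller than $0.094<(5/16)^2$ at the first end, and larger than $0.1409>(3/8)^2$ at the second. Since $M\ge3$ means $15/16\le u_-<1$, for each such $M$ there is a hole in the rectangle.

In the rectangle, $G=\frac{22-32u}9+z+\frac{224}{45}uz+4uz^2$ is positive and decreases in $u$. Moreover, $|D_u|>15.2$ and $1-0.8u+\frac83uz\ge0.72+0.87z$. Hence
\[
G\le1.2+2.75z+1.4z^2<\sqrt{14.5z+17.6z^2}\le\sqrt Z .
\]
The middle inequality compares a convex function with a concave one, and it holds at $z=0.17$ and at $z=0.35$. So the hole is a focus.
\end{example}

\begin{proof}[Proof of Theorem \ref{t:2}]
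If $M>M_1$, then $U_-$ is a sink of \eqref{e:ODE}. A continuous profile would equal $U_-$ near $-\infty$, and then everywhere, which is absurd.

Let $M\le M_1$. If $M\le M_2$, the profile of Theorem \ref{t:1} is continuous. By \eqref{e:M12}, this proves \emph{(i)}. If $M_2<M\le M_1$, then $u_-<0.82$, $u_-+u_0<7/5$ and $\sigma_0<1$. So Proposition \ref{p:reg} and Remark \ref{r:ab} prove \emph{(ii)}.

Part \emph{(iii)} follows from Example \ref{ex:5} and Proposition \ref{p:foc}. Indeed, the focus is a non-degenerate solution of $N=D=0$ in the interior of $K$, so it persists under small changes of $(P,M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
As $M\downarrow M_2$, we have $u_-\to\frac{n+2}{n+1}-u_*<\frac{13}{14}$, so the hole exists. By compactness and Lemma \ref{l:Sigma}\emph{(i)}, $\sigma_0\to0$ and $u_0\to u_*$; hence $u_-+u_0\to\frac{n+2}{n+1}<\frac75$. Proposition \ref{p:reg} then gives \emph{(i)}.

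For $n=3$ and $P=2/3$, condition \eqref{e:P} holds and $M_1<3$. Part \emph{(ii)} follows from Theorem \ref{t:1}, Example \ref{ex:3} and Proposition \ref{p:foc}.
\end{proof}

\end{document}
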